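\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wot}{\widehat{\otimes}}
\newcommand{\oot}{\widehat{\otimes}_{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{S^1\!A(G)}

\begin{document}

\title{Feichtinger's Segal algebra is always operator biflat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down an approximate diagonal for Feichtinger's algebra $S_0(G)$ which shows that it is operator biflat and operator pseudo-amenable for every locally compact group $G$. This gives a short proof of a theorem of Samei, Spronk and Stokke, and removes its hypotheses on $G$.
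\end{abstract}

\maketitle

Johnson \cite{Joh} characterized the amenability of a locally compact group $G$ by that of $L^1(G)$, and Ruan \cite{Rua} characterized it by the operator amenability of the Fourier algebra $A(G)$. Proper Segal algebras have no bounded approximate identity, so for them one turns to weaker properties, such as biflatness and the pseudo-amenability of Ghahramani and Zhang \cite{GZ}. These were studied for $A(G)$ in \cite{ARS, GS}, and for Segal algebras by Samei, Spronk and Stokke, whose paper culminates in the following result on Feichtinger's algebra $S_0(G)$ \cite[Theorem 5.3]{SSS}.

\begin{quote}\it
If $G$ has a weakly amenable open subgroup $H$ whose diagonal admits a bounded approximate indicator in $B(H\times H)$, then $S_0(G)$ is operator biflat and operator pseudo-amenable.
\end{quote}

Their proof, the only one we know of, rests on Spronk's tensor product, restriction and open subgroup theorems for $S_0$ \cite{Spr}. It also uses spectral synthesis for the diagonal, a description of the completely bounded multipliers of $S_0$, the stability of biflatness under direct sums, and a convexity argument leading from biflatness to pseudo-amenability.

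In this note we obtain the same conclusion for \emph{every} locally compact group, using none of these tools. The proof has two steps. First, an explicit formula lifts any element of $A(G)$ to a bounded, approximately central net in $A(G\times G)$. Second, we lift a single bump function and integrate the translates of the result over large compact sets.

The lifting has well-known ancestors. Herz \cite{Her} extended functions from closed subgroups with control of the norm, and our formula is such an extension from the diagonal. Vectors concentrated near the diagonal were used by Ruan \cite{Rua}, Ruan and Xu \cite{RX}, and Aristov, Runde and Spronk \cite{ARS}. Our commutator estimate is an application of Fell's absorption principle, and is a close relative of one in Willson's treatment of their method \cite[Theorem 3.3]{Wil}. Those constructions need an approximate conjugation invariance to produce the correct values on the diagonal. We avoid it by cutting off in the variable $s^{-1}t$, which is unchanged when $s$ and $t$ are translated together. The second step is a continuous form of the partitions of unity familiar from Feichtinger's work \cite{Fei}.

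Section 2 contains the lifting (Proposition \ref{lift}). In Section 3 we note that it yields at once the two corresponding theorems on the Lebesgue--Fourier algebra \cite[Theorems 4.6 and 4.7]{SSS}, the second without its hypotheses on an open subgroup. The main result, Theorem \ref{main}, is proved in Section 4, which does not depend on Section 3. We do not revisit the results of \cite{SSS} on Segal algebras in $L^1(G)$.

\section{Preliminaries}

\subsection{The Fourier algebra}
Throughout, $G$ is a locally compact group, $|E|$ is the left Haar measure of $E\subset G$, and $\lambda$ is the left regular representation. The Fourier algebra $A(G)$ consists of the functions $\la\lambda(\cdot)f,g\ra$ with $f,g\in L^2(G)$, normed by the infimum of $\|f\|\|g\|$ \cite{Eym}. It is a regular Banach algebra under pointwise multiplication, and its compactly supported elements form a dense ideal $A_c(G)$. We write $(s*u)(x)=u(s^{-1}x)$.

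If $\mathcal H$ is a Hilbert space and $F,F'\in L^2(G\times G;\mathcal H)$, we put
\[
[F,F'](x,y)=\iint\la F(x^{-1}s,y^{-1}t),F'(s,t)\ra\,ds\,dt .
\]
Expanding in an orthonormal basis of $\mathcal H$ and applying the Cauchy--Schwarz inequality, we see that
\begin{equation}\label{coeff}
[F,F']\in A(G\times G),\qquad \|[F,F']\|\le\|F\|\,\|F'\| .
\end{equation}

\subsection{Operator spaces}
We follow \cite{ER}, and write $\wot$ and $\oot$ for the projective tensor products of Banach spaces and of operator spaces. As the predual of $VN(G)$, the algebra $A(G)$ is completely contractive, and left translation is a norm continuous action on it by complete isometries. By \cite[Theorem 7.2.4]{ER}, $A(G)\oot A(G)=A(G\times G)$. Under this identification the module actions and the product map $\pi$ are
\begin{gather*}
(v\cdot n)(x,y)=v(x)n(x,y),\qquad (n\cdot v)(x,y)=n(x,y)v(y),\\
\pi(n)(x)=n(x,x).
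\end{gather*}

\subsection{Amenability properties}
Let $B$ be a quantized Banach algebra, that is, a complete operator space with a completely bounded associative product $\pi:B\oot B\to B$. An \emph{approximate diagonal} is a net $(d_\alpha)$ in $B\oot B$, not necessarily bounded, such that
\[
u\cdot d_\alpha-d_\alpha\cdot u\to0,\qquad \pi(d_\alpha)u\to u\qquad(u\in B).
\]
If one exists, $B$ is \emph{operator pseudo-amenable}. If $\theta\circ\pi^*=\id_{B^*}$ for some completely bounded $B$-bimodule map $\theta:(B\oot B)^*\to B^*$, then $B$ is \emph{operator biflat}. It is \emph{operator approximately biflat} if there are completely bounded bimodule maps $\theta_i:(B\oot B)^*\to B^*$ with $\theta_i(\pi^*\psi)\to\psi$ weak$^*$ for each $\psi\in B^*$. For Banach algebras one uses $\wot$ and bounded maps, and omits the word ``operator''.

\subsection{Segal algebras}
An \emph{(operator) Segal algebra} in $A(G)$ is a dense ideal $B$, complete in its own norm (operator space structure), which is a (completely) contractive $A(G)$-module and whose inclusion into $A(G)$ is (completely) bounded. By regularity, every such $B$ contains $A_c(G)$ \cite[Corollary 1.4]{Spr}. An example is the Lebesgue--Fourier algebra $\sa=A(G)\cap L^1(G)$ \cite{FSW}.

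Fix a compact set $K\subset G$ with non-empty interior, and let $A_K(G)$ be the ideal of functions in $A(G)$ supported in $K$. \emph{Feichtinger's algebra} $S_0(G)$ is the range of
\[
\ell^1(G)\oot A_K(G)\to A(G),\qquad \delta_t\otimes v\mapsto t*v,
\]
with the quotient operator space structure. It is an operator Segal algebra in $A(G)$, on which left translation is a norm continuous action by complete isometries \cite[Theorem 2.2]{Spr}. By construction, $A_K(G)\hookrightarrow S_0(G)$ is completely contractive, and the compactly supported functions are dense in $S_0(G)$. Since $\ell^1(G)$ is a maximal operator space, a bounded linear map $T$ from $S_0(G)$ to an operator space $Y$ satisfies
\begin{equation}\label{atoms}
\|T\|_{cb}=\sup_{t\in G}\|v\mapsto T(t*v)\|_{\mathcal{CB}(A_K(G),Y)} .
\end{equation}
The same formula holds for ordinary operator norms.

\section{Approximately central nets}

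We let $V$ run through the compact neighbourhoods of the identity, directed by reverse inclusion.

\begin{prop}\label{lift}
For each $a\in A(G)$ there is a bounded net $(n_V)$ in $A(G)\oot A(G)$ such that
\[
\pi(n_V)=a\quad\text{and}\quad \|v\cdot n_V-n_V\cdot v\|\to0\qquad(v\in A(G)).
\]
\end{prop}

\begin{proof}
Write $a=\la\lambda(\cdot)f,g\ra$ and put
\[
f_V(s,t)=|V|^{-1/2}f(s)1_V(s^{-1}t).
\]
Define $g_V$ likewise, and let $n_V=[f_V,g_V]$. Integrating first in $t$ gives $\|f_V\|=\|f\|$, $\|g_V\|=\|g\|$, and
\[
n_V(x,x)=\iint f(x^{-1}s)\overline{g(s)}\,\frac{1_V(s^{-1}t)}{|V|}\,dt\,ds=a(x).
\]
Thus $(n_V)$ is bounded and $\pi(n_V)=a$.

Given $v=\la\lambda(\cdot)\xi,\eta\ra$, define $L^2(G)$-valued functions
\[
F_1(s,t)=f_V(s,t)\lambda(s^{-1})\xi,\qquad F_2(s,t)=f_V(s,t)\lambda(t^{-1})\xi,
\]
and define $F_1',F_2'$ in the same way from $g$ and $\eta$. Since
\[
\la\lambda((x^{-1}s)^{-1})\xi,\lambda(s^{-1})\eta\ra=v(x)\qquad(s,x\in G),
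\]
we have $[F_1,F_1']=v\cdot n_V$ and $[F_2,F_2']=n_V\cdot v$. Hence, by \eqref{coeff},
\[
\|v\cdot n_V-n_V\cdot v\|\le\|F_1-F_2\|\,\|g\|\|\eta\|+\|f\|\|\xi\|\,\|F_1'-F_2'\| .
\]
The substitution $t=sr$ gives
\[
\|F_1-F_2\|^2=\int_G|f(s)|^2\Big(\frac1{|V|}\int_V\big\|(1-\lambda(r^{-1}))\lambda(s^{-1})\xi\big\|^2dr\Big)ds .
\]
The inner average is at most $4\|\xi\|^2$. It tends to $0$ uniformly for $s$ in any compact set, because $\lambda(s^{-1})\xi$ then ranges over a compact subset of $L^2(G)$. As $|f|^2$ is integrable, $\|F_1-F_2\|\to0$. Likewise $\|F_1'-F_2'\|\to0$.
\end{proof}

The following variant is needed only for the statements that do not involve operator spaces.

\begin{cor}\label{abelian}
If $G$ has an open abelian subgroup $H$ and $a\in A_c(G)$, then Proposition \ref{lift} holds with $A(G)\wot A(G)$ in place of $A(G)\oot A(G)$.
\end{cor}

\begin{proof}
Since $H$ is open, restriction maps $A(G)$ into $A(H)$, and extension by zero embeds $A(H)$ isometrically in $A(G)$ \cite{Eym}. Thus $a$ is a finite sum of left translates of elements of $A(H)$. The required nets can be translated and added, so we may assume that $a\in A(H)$. Apply Proposition \ref{lift} to $H$. By the Fourier transform, $A(H\times H)=A(H)\wot A(H)$, and extension by zero maps this space into $A(G)\wot A(G)$ contractively, respecting $\pi$ and the $A(G)$-module actions.
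\end{proof}

We also record the usual passage from nets to bimodule maps. Its Banach algebra version has the same proof.

\begin{lem}\label{limit}
Let $B$ be a quantized Banach algebra, and let $(d_\alpha)$ be a net in $B\oot B$ with $v\cdot d_\alpha-d_\alpha\cdot v\to0$ for all $v\in B$. Suppose that the maps $R_\alpha:u\mapsto u\cdot d_\alpha$ satisfy $\sup_\alpha\|R_\alpha\|_{cb}<\infty$. Then there is a completely bounded $B$-bimodule map $\theta:(B\oot B)^*\to B^*$ such that, along a subnet,
\[
\la u,\theta(\pi^*\psi)\ra=\lim_\alpha\la u\,\pi(d_\alpha),\psi\ra\qquad(u\in B,\ \psi\in B^*).
\]
\end{lem}

\begin{proof}
Pass to a subnet along which $R_\alpha^*$ converges weak$^*$ to some $\theta$ in the dual space $\mathcal{CB}((B\oot B)^*,B^*)$. Then $\la u,\theta(\phi)\ra=\lim_\alpha\la u\cdot d_\alpha,\phi\ra$, which gives the formula. The relations $R_\alpha(vu)=v\cdot R_\alpha(u)$ and
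\[
R_\alpha(uv)-R_\alpha(u)\cdot v=u\cdot(v\cdot d_\alpha-d_\alpha\cdot v)\to0
\]
show that $\theta$ is a bimodule map.
\end{proof}

\section{Pseudo-amenability of Segal algebras in $A(G)$}

For $B=\sa$, the next theorem contains \cite[Theorems 4.6 and 4.7]{SSS}. An approximate identity is clearly necessary for pseudo-amenability.

\begin{thm}\label{segal}
Every operator Segal algebra $B$ in $A(G)$ with an approximate identity is operator approximately biflat and operator pseudo-amenable. If $G$ has an open abelian subgroup, then every Segal algebra in $A(G)$ with an approximate identity is approximately biflat and pseudo-amenable.
\end{thm}

\begin{proof}
Since $A_c(G)$ is dense in $A(G)$ and $\|uv\|_B\le\|u\|_B\|v\|_{A(G)}$, we may choose an approximate identity $(e_i)$ for $B$ inside $A_c(G)$. Fix $i$, and take $z\in A_c(G)\subset B$ equal to $1$ on $\supp e_i$. Let $(n_V)$ be the net of Proposition \ref{lift} for $a=e_i$, and let $m_{i,V}$ be the image of $n_V$ under the bounded bimodule map
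\[
A(G)\oot A(G)\to B\oot B,\qquad u\otimes v\mapsto zu\otimes zv .
\]
(Maps of this kind also appear in \cite[Proposition 2.5]{SSS}.) The net $(m_{i,V})_V$ is bounded, $\pi(m_{i,V})=e_i$, and $v\cdot m_{i,V}-m_{i,V}\cdot v\to0$ for $v\in B$. Choosing first $i$ and then $V$, we obtain an approximate diagonal. Lemma \ref{limit}, applied for each $i$, gives completely bounded bimodule maps $\theta_i$ with
\[
\la u,\theta_i(\pi^*\psi)\ra=\la ue_i,\psi\ra\to\la u,\psi\ra .
\]
For the second statement, use Corollary \ref{abelian} and replace $\oot$ by $\wot$.
\end{proof}

\section{Biflatness of Feichtinger's algebra}

For $S_0(G)$ no approximate identity has to be assumed, and \eqref{atoms} supplies the uniform bound that biflatness requires.

\begin{thm}\label{main}
For every locally compact group $G$, the algebra $S_0(G)$ has an approximate diagonal $(d_\alpha)$ in $S_0(G)\oot S_0(G)$ such that
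\[
\sup_\alpha\|u\mapsto u\cdot d_\alpha\|_{cb}<\infty .
\]
Consequently $S_0(G)$ is operator biflat and operator pseudo-amenable.
\end{thm}

\begin{proof}
Put $X=S_0(G)\oot S_0(G)$. This is a completely contractive $A(G)$-bimodule, on which $G$ acts continuously and isometrically by
\[
s*(u\otimes v)=(s*u)\otimes(s*v).
\]
Choose $w\ge0$ in $A_K(G)$, scaled so that $\int_Gw(s^{-1})^3\,ds=1$. Let $(n_V)$ be the net of Proposition \ref{lift} for $a=w$, and let $m_V$ be the image of $n_V$ under the bounded $A(G)$-bimodule map
\[
A(G)\oot A(G)\to X,\qquad u\otimes v\mapsto wu\otimes wv .
\]
Then $M=\sup_V\|m_V\|$ is finite, $\pi(m_V)=w^3$, and $v\cdot m_V-m_V\cdot v\to0$ for $v\in A(G)$. Since $M<\infty$, this convergence is uniform on compact subsets of $A(G)$. For compact $C\subset G$, define the Bochner integral
\[
d_{C,V}=\int_C s*m_V\,ds\in X .
\]
We check three properties.

\smallskip
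(i) \emph{For fixed $C$ and $v\in A(G)$, we have $v\cdot d_{C,V}-d_{C,V}\cdot v\to0$.} Indeed, the norm of this element is at most
\[
|C|\,\sup_{s\in C}\big\|(s^{-1}*v)\cdot m_V-m_V\cdot(s^{-1}*v)\big\|,
\]
and $\{s^{-1}*v:s\in C\}$ is compact in $A(G)$.

\smallskip
(ii) \emph{The map $u\mapsto u\cdot d_{C,V}$ from $S_0(G)$ to $X$ has completely bounded norm at most $M|KK^{-1}|$.} Let $t\in G$ and $v\in A_K(G)$. If $s\notin tKK^{-1}$, then $tK\cap sK=\varnothing$, so $(t*v)(s*w)=0$ and hence $(t*v)\cdot(s*m_V)=0$. Therefore
\[
(t*v)\cdot d_{C,V}=\int_{C\cap tKK^{-1}}(t*v)\cdot(s*m_V)\,ds .
\]
For each $s$ the integrand, as a linear map in $v$, has completely bounded norm at most $M$. The domain of integration has measure at most $|KK^{-1}|$. Now apply \eqref{atoms}.

\smallskip
(iii) \emph{For $u\in S_0(G)$, we have $\pi(d_{C,V})u\to u$ as $C$ increases, uniformly in $V$.} The function $\pi(d_{C,V})$ does not depend on $V$, and whenever $xK^{-1}\subset C$,
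\[
\pi(d_{C,V})(x)=\int_Cw(s^{-1}x)^3\,ds=\int_Gw(s^{-1})^3\,ds=1 .
\]
So if $u$ has compact support, then $\pi(d_{C,V})u=u$ for all large $C$. Such $u$ are dense in $S_0(G)$, and the operators $u\mapsto\pi(d_{C,V})u=\pi(u\cdot d_{C,V})$ are uniformly bounded by (ii). This proves (iii).

\smallskip
Now let $\alpha=(C,E,\varepsilon)$, where $C\subset G$ is compact, $E\subset S_0(G)$ is finite and $\varepsilon>0$, and direct these triples in the usual way. By (i) we may choose $V$ so that $d_\alpha=d_{C,V}$ satisfies $\|v\cdot d_\alpha-d_\alpha\cdot v\|<\varepsilon$ for $v\in E$. By (ii) and (iii), $(d_\alpha)$ is an approximate diagonal with the stated bound. Lemma \ref{limit} then gives a completely bounded bimodule map $\theta:X^*\to S_0(G)^*$ with $\theta\circ\pi^*=\id$.
\end{proof}

\begin{rem}
(a) If $G$ has an open abelian subgroup, the same proof, with Corollary \ref{abelian} and $\wot$, shows that $S_0(G)$ is biflat and pseudo-amenable as a Banach algebra.

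(b) Theorem \ref{main} is strictly stronger than \cite[Theorem 5.3]{SSS}. The group $SL(3,\mathbb C)$ has no proper open subgroup, and its diagonal has no bounded approximate indicator \cite{ARS}. Moreover, Crann and Tanko \cite{CT} showed that $A(G)$ is not operator biflat when $G$ is connected and non-amenable. For these groups, $S_0(G)$ is an operator biflat Segal algebra in an algebra which is not operator biflat.
\end{rem}

\end{document}
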